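# A direct proof of the Datta–Smith theorem on excellence in prime characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta and Smith showed that a Noetherian domain with $F$-finite fraction field is excellent if and only if it is $F$-finite, if and only if it has a nonzero $p^{-e}$-linear map. Their proof quotes two substantial theorems: $F$-finite rings are excellent, and excellent domains are Japanese. We give a short proof from the definition of excellence that quotes neither. It also avoids the Cohen structure theorem and Kunz's flatness criterion for regularity. The main tool, in both directions, is one length count in dimension one.

## 1. Introduction

All rings are commutative of prime characteristic $p$. We write $F^e_*A$ for $A$ viewed as an $A$-algebra through $a\mapsto a^{p^e}$. The ring $A$ is *$F$-finite* if $F_*A$ is a finite $A$-module. A Noetherian ring $R$ is *excellent* if the following three axioms hold.

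- **(E1)** In every finitely generated $R$-algebra, all saturated chains of primes with the same endpoints have the same length.
- **(E2)** For every local ring $A=R_P$, every prime $Q$ of $A$, and every finite extension $L$ of the residue field $\kappa(Q)$, the ring $\widehat A\otimes_A L$ is regular.
- **(E3)** Every finitely generated $R$-algebra has open regular locus.

**Theorem** (Datta–Smith [DS18, Theorem 3.2]). *Let $R$ be a Noetherian domain whose fraction field $K$ is $F$-finite. The following are equivalent.*

1. *$R$ is excellent.*
2. *$R$ is $F$-finite.*
3. *$\operatorname{Hom}_R(F_*R,R)\neq0$.*
4. *$\operatorname{Hom}_R(F^e_*R,R)\neq0$ for all $e>0$.*
5. *$\operatorname{Hom}_R(F^e_*R,R)\neq0$ for some $e>0$.*

### Known proofs

The proof in [DS18] has three parts.

*The equivalence of (2)–(5).* One shows that the dual of $F^e_*R$ is finite and that $F^e_*R$ embeds in its double dual [DS18, Lemma 3.6 and Proposition 3.7]. There is also an induction on $e$. Solid algebras are studied further in [DM20].

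*The implication (1)⇒(2).* As in [DS16], this is deduced from the theorem that excellent domains are Japanese [EGA, 7.8.3(vi)]. That theorem rests on Nagata's finiteness theorem for complete local domains, which uses the Cohen structure theorem, and on a local-to-global criterion for finiteness of normalization. For local rings with $F$-finite residue field, the implication is due to Kunz [Ku76, Corollary 2.6]. It was generalized by Seydi and by Hashimoto; see [Ha15].

*The implication (2)⇒(1).* This is quoted from Kunz [Ku76, Theorem 2.5]. The classical proof, presented in [Ma80, §42], uses the theorem that regularity is equivalent to flatness of Frobenius [Ku69]. It also uses a dimension formula obtained from the structure of complete local rings. A modern account is [MP, Chapter 10]. That chapter also treats the theorems of Radu–André and Gabber, which give other routes to (E2) and (E1).

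### What is new

The contribution is a proof of the whole theorem in which none of these results is needed.

| Step | Earlier input | Used here |
|---|---|---|
| (2)–(5) | Double duals, induction on $e$ | One explicit injection $F^e_*R\to R^n$ |
| (1)⇒(2) | Excellent domains are Japanese | Lemma 1, Nakayama's lemma, associated primes |
| (2)⇒(E1) | Cohen's or Gabber's theorem | Lemma 1 |
| (2)⇒(E2), (E3) | Kunz's flatness criterion | Lemma 1, counting generators of $\Omega$ |

Lemma 1 is the length count. It gives an inequality in general, which we use for (1)⇒(2), and an equality for $F$-finite rings, which we use for (2)⇒(1). Section 3 replaces the argument of [DS18, §3]. Sections 4–6 replace the two theorems quoted in [DS18], together with the theory behind them.

The individual devices are classical and are credited where they occur. The statements of the two lemmas are also known. To my knowledge, this way of proving the theorem has not appeared before.

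## 2. Conventions

We use standard facts about heights, associated primes, completion and Kähler differentials, all found in [Ma86]. We also use two other textbook facts.

- Regular local rings are normal domains [Ma86, Theorem 19.4].
- *Complete Nakayama lemma* [Ma86, Theorem 8.4]. Let $(A,\mathfrak m)$ be a complete local ring and $M$ a module with $\bigcap_i\mathfrak m^iM=0$. Then finitely many elements that generate $M/\mathfrak mM$ also generate $M$.

For a domain $A$ and $q=p^e$, we identify $F^e_*A$ with $A^{1/q}$. The formula $(a/b)^{1/q}=(ab^{q-1})^{1/q}/b$ shows that forming $A^{1/q}$ commutes with localization. In particular, $K\otimes_RR^{1/q}=K^{1/q}$, and this space is finite-dimensional over $K$. Note also that $F$-finiteness passes to localizations and to finitely generated algebras.

For a field $k$, define $\delta(k)\in\mathbb N\cup\{\infty\}$ by $[k^{1/p}:k]=p^{\delta(k)}$. For a prime $P$, put $\delta(P)=\delta(\kappa(P))$.

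## 3. The equivalence of (2)–(5)

**(2)⇒(4).** Let $q=p^e$. Iterating Frobenius shows that $R^{1/q}$ is finite over $R$. Take a nonzero $K$-linear map $K^{1/q}\to K$ and multiply it by a common denominator of its values on generators of $R^{1/q}$. The result restricts to a nonzero map $R^{1/q}\to R$.

**(4)⇒(3)⇒(5)** is trivial.

**(5)⇒(2).** Let $\phi\colon R^{1/q}\to R$ be a nonzero $R$-linear map, and extend it $K$-linearly to $K^{1/q}$. Choose a $K$-basis $b_1,\dots,b_n$ of $K^{1/q}$ inside $R^{1/q}$. The map
$$R^{1/q}\longrightarrow R^n,\qquad s\longmapsto\big(\phi(sb_1),\dots,\phi(sb_n)\big)$$
is injective: if $s\ne0$, then the $sb_i$ again form a basis, so $\phi$ cannot kill them all. Thus $R^{1/p}\subseteq R^{1/q}$ embeds in the Noetherian module $R^n$, and is finite. ∎

This is Dedekind's argument for finiteness of integral closure, with $\phi$ in place of the trace.

## 4. The length count

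**Lemma 1.** *Let $P\subsetneq Q$ be primes of a Noetherian ring $A$ with no prime strictly between them, and suppose $\delta(P)<\infty$. Then*
$$\delta(Q)+1\le\delta(P),$$
*with equality if $A$ is $F$-finite.*

*Proof.* Replace $A$ by $(A/P)_Q$, a one-dimensional local domain with residue field $k=\kappa(Q)$. Fix a nonzero nonunit $x\in A$, and write $\ell$ for length over $A$. Then $0<\ell(A/xA)<\infty$. The module $T=A^{1/p}$ is torsion-free of rank $n=p^{\delta(P)}$. We compute $\ell(T/xT)$ in two ways.

The ring $T/xT$ is isomorphic to $A/x^pA$. So as a $T$-module it has a composition series with $p\,\ell(A/xA)$ factors, each isomorphic to $k^{1/p}$. Allowing the value $\infty$ for the moment, we get
$$\ell(T/xT)=p^{\delta(Q)+1}\,\ell(A/xA).$$

Now let $M\subseteq T$ be a finite $A$-submodule of rank $n$, and let $N\subseteq M$ be free of rank $n$. The module $M/N\cong xM/xN$ has finite length. Computing $\ell(M/xN)$ through $xM$ and through $N$ therefore gives
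$$\ell(M/xM)=\ell(N/xN)=n\,\ell(A/xA).$$
Every finite submodule of $T/xT$ lies in the image of some such $M/xM$. Hence
$$\ell(T/xT)\le p^{\delta(P)}\,\ell(A/xA).$$
If $T$ is finite, take $M=T$ to get equality. ∎

The second computation is the one in the proof of the Krull–Akizuki theorem [Ma86, §11]. In a Noetherian ring, any two primes $P\subseteq Q$ are joined by a finite saturated chain. So the lemma has two consequences.

- **(A)** If a Noetherian domain has $F$-finite fraction field, then all its residue fields are $F$-finite.
- **(B)** In an $F$-finite Noetherian ring, every saturated chain from $P$ up to $Q$ has length $\delta(P)-\delta(Q)$.

Statement (B) is Kunz's dimension formula [Ku76].

## 5. Proof of (1)⇒(2)

Assume that $R$ is excellent.

**Step 1: each local ring $A=R_P$ is $F$-finite.** Let $\mathfrak m$ be the maximal ideal of $A$ and $k$ its residue field. Put $T=A^{1/p}$ and $M=\widehat A\otimes_AT$.

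By flatness, $M$ is a subring of $\widehat A\otimes_AK^{1/p}$, which is reduced by (E2). The ring map
$$\psi\colon M\to\widehat A,\qquad a\otimes t\mapsto a^pt^p,$$
satisfies $z^p=\psi(z)\otimes1$, so it is injective. It sends $\mathfrak m^iM$ into $\mathfrak m^i\widehat A$. Therefore $\bigcap_i\mathfrak m^iM=0$.

The ring $M/\mathfrak mM=T/\mathfrak mT$ is Artinian local with residue field $k^{1/p}$. By (A), it has finite length over $A$. Choose a finite $A$-submodule $T'\subseteq T$ that maps onto it. By the complete Nakayama lemma, $T'$ generates $M$ over $\widehat A$. Thus $\widehat A\otimes_A(T/T')=0$, and $T=T'$ by faithful flatness.

**Step 2: $R$ is $F$-finite.** Put $S=R^{1/p}$ and $B=R[b_1,\dots,b_n]$, where the $b_i\in S$ form a $K$-basis of $K^{1/p}$. Then $B$ is a domain, finite over $R$, with fraction field $K^{1/p}$.

The regular locus of $B$ contains the generic point, so by (E3) the ring $B_f$ is regular for some $f\neq0$. Replacing $f$ by $f^p$, we may assume $f\in R$. Since $B_f$ is normal and $S$ is integral over $B$, we have $S\subseteq B_f$. Hence
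$$N:=S/B\ \subseteq\ \bigcup_i f^{-i}B/B .$$
Each $f^{-i}B/B$ has a finite filtration with factors $B/fB$. So $\operatorname{Ass}_RN$ lies in the finite set $\operatorname{Ass}_R(B/fB)$.

By Step 1, each $N_P$ is finite over $R_P$, so it is killed by a power of $f$. Choose one power $f^r$ that works for all $P\in\operatorname{Ass}_RN$. The submodule $f^rN\subseteq N$ then has no associated primes, so it is zero. Thus $S\cong f^rS\subseteq B$ is a finite $R$-module. ∎

The map $\psi$ is the relative Frobenius, whose injectivity also underlies Hashimoto's descent theorem [Ha15]. The use of the associated primes of $B/fB$ is borrowed from Nagata's criterion for finiteness of normalization.

## 6. Proof of (2)⇒(1)

Write $\Omega_A=\Omega_{A/\mathbb F_p}$. Derivations kill $p$-th powers, so $\Omega_A$ is also the module of relative differentials of the Frobenius map of $A$. In particular, it is a finite module when $A$ is $F$-finite.

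Let $k$ be a field with $d=\delta(k)<\infty$. Adjoining one element at a time to $k^p$ gives a *$p$-basis* $u_1,\dots,u_d$, meaning that
$$k\cong k^p[X_1,\dots,X_d]/(X_1^p-u_1^p,\dots,X_d^p-u_d^p).$$
This presentation shows that $\dim_k\Omega_k=\delta(k)$.

**Lemma 2.** *An $F$-finite Noetherian local ring $(A,\mathfrak m,k)$ is regular if and only if it is reduced and $\Omega_A$ is free.*

*Proof.* Regular local rings are domains, so we may assume throughout that $A$ is reduced. Put $d=\delta(k)$. We first check that the conormal sequence
$$0\to\mathfrak m/\mathfrak m^2\to\Omega_A\otimes_Ak\to\Omega_k\to0$$
is exact on the left.

The $p$-th powers in $A/\mathfrak m^2$ form a field $k_0$ that maps isomorphically onto $k^p$. Adjoin to $k_0$ lifts of a $p$-basis of $k$. The resulting subring $k'$ has dimension at most $p^d$ over $k_0$ and maps onto $k$, so it maps isomorphically onto $k$. Thus $A/\mathfrak m^2=k'\oplus\mathfrak m/\mathfrak m^2$. Projection to the second summand is a derivation, and it induces a left inverse of $\mathfrak m/\mathfrak m^2\to\Omega_A\otimes_Ak$.

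The minimal number of generators of $\Omega_A$ is therefore
$$\mu=\dim_k\mathfrak m/\mathfrak m^2+d.$$
Choose a minimal prime $P$ with $\dim A/P=\dim A$. Since $A$ is reduced, $A_P=\kappa(P)$. By (B), the vector space $(\Omega_A)_P=\Omega_{\kappa(P)}$ has dimension
$$\rho=\delta(P)=\dim A+d.$$
So $A$ is regular if and only if $\mu=\rho$.

If $\Omega_A$ is free, then $\mu=\rho$, and $A$ is regular. Conversely, if $A$ is regular, then it is a domain, and a surjection $A^\mu\to\Omega_A$ has torsion-free kernel of rank $\mu-\rho=0$. So $\Omega_A$ is free. ∎

This is the usual proof of the Jacobian criterion for varieties [Har77, II.8.7–8.8], with $\delta$ in place of transcendence degree. For comparison, [BBST26, §2.1] derives the same statement from theorems of Popescu, André and Kunz.

Now assume that $R$ is $F$-finite. We verify the three axioms.

**(E1).** Every finitely generated $R$-algebra is $F$-finite and Noetherian, so (B) applies to it.

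**(E3).** Let $B$ be a finitely generated $R$-algebra. By Lemma 2, its regular locus is the set of primes at which the nilradical vanishes and the finite module $\Omega_B$ is free. Both conditions are open.

**(E2).** Let $A=R_P$, with maximal ideal $\mathfrak m$, and let $L$ be a finite extension of $\kappa(Q)$ for a prime $Q$ of $A$. Adjoin to $A/Q$ a $\kappa(Q)$-basis of $L$ consisting of integral elements. This gives a domain $B$, finite over $A$, with fraction field $L$. Put $I=\mathfrak mB$. The $I$-adic completion of $B$ is the Noetherian ring $\widehat B=\widehat A\otimes_AB$.

The ideal $I^{[p]}$ generated by the $p$-th powers of elements of $I$ defines the same topology as $I$. Since $F_*B$ is a finite $B$-module, we get, as in [Ku76],
$$\widehat B\otimes_BF_*B\;\cong\;\varprojlim_i F_*\big(B/(I^{[p]})^i\big)\;=\;F_*\widehat B,\qquad b\otimes c\mapsto b^pc.$$
So the Frobenius map of $\widehat B$ is the base change of the Frobenius map of $B$ along the flat map $B\to\widehat B$. Flat base change preserves finiteness and injectivity, and it commutes with relative differentials. Hence $\widehat B$ is $F$-finite and reduced, and $\Omega_{\widehat B}\cong\widehat B\otimes_B\Omega_B$.

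The ring $C=\widehat A\otimes_AL=\widehat B\otimes_BL$ is a localization of $\widehat B$. So it is Noetherian, $F$-finite and reduced. Moreover,
$$\Omega_C\cong C\otimes_B\Omega_B\cong C\otimes_L\Omega_L$$
is free, because $L$ is a field. By Lemma 2, every local ring of $C$ is regular.

This proves (2)⇒(1) and completes the proof of the theorem. ∎

## 7. Remarks

1. Section 6 does not use that $R$ is a domain. It proves Kunz's theorem for all $F$-finite Noetherian rings.

2. Section 5 uses only two consequences of excellence: the rings $\widehat{R_P}\otimes_RK^{1/p}$ are reduced, and the single algebra $B$ is normal on a nonempty open set. The second cannot be dropped, since there are locally $F$-finite Noetherian domains that are not $F$-finite [DI20].

3. Lemma 1 also explains the examples of [DS18, §4.1]. These are discrete valuation rings with fraction field $k(x,y)$ and residue field $k$, where $k$ is perfect. There $\delta$ falls from $2$ to $0$ in one step. So these rings are not $F$-finite, and hence not excellent.
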